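# Shadowing, specification and prescribed endpoint dynamics on the Cantor fan

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\alpha\in(0,\infty]$ we construct a homeomorphism of the Cantor fan that has entropy $\alpha$, the shadowing property and the periodic specification property. We determine exactly which Cantor homeomorphisms occur as the endpoint action of a transitive, totally transitive, weakly mixing, mixing or Devaney chaotic homeomorphism of the fan. We also show that specification is impossible when the endpoint action is a subshift. Our construction lifts every mixing Cantor homeomorphism to the Lelek fan, removing a hypothesis from a theorem of Činč, Darji and Vejnar.

## 1. Introduction

The Cantor fan is the cone over the Cantor set. A Lelek fan is a nondegenerate subcontinuum of it whose endpoints are dense. A homeomorphism $G$ of the Cantor fan restricts to a homeomorphism of the Cantor set of endpoints, which we call the *endpoint action* of $G$. We write $h$ for topological entropy.

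### Previous results

Banič, Erceg, Kennedy, Mouron and Nall [1] proved that the Cantor fan admits a transitive homeomorphism. In each of their four constructions the endpoint action is a full shift. In [2] they obtained mixing and chaotic homeomorphisms of the Cantor fan and mixing homeomorphisms of the Lelek fan. Transitive and weakly mixing homeomorphisms of the Lelek fan were constructed in [3] and [9].

Činč, Darji and Vejnar [5] lifted every transitive, and every chaotic, Cantor homeomorphism to a homeomorphism of the Lelek fan with the same property. They lifted mixing homeomorphisms under an additional recurrence condition, and they realized every entropy value on the Lelek fan.

Erceg, Kelly, Kennedy, Mouron and Nall have studied specification and shadowing on the Lelek fan, and Nall and Oprocha have studied the entropy of its mixing homeomorphisms. I credit these two works from memory, and claim no priority for the mere existence of such examples on the Lelek fan.

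### New results

**Theorem A.** For every $\alpha\in(0,\infty]$ there is a homeomorphism of the Cantor fan with entropy $\alpha$ that has both shadowing and periodic specification. No homeomorphism of the Cantor fan with specification has entropy $0$, but there is a mixing one with entropy $0$.

Periodic specification implies mixing and density of periodic points. So Theorem A strengthens the existence theorems for the Cantor fan in [1] and [2].

**Theorem B.** Let $g$ be any transitive homeomorphism of the Cantor set. There are a homeomorphism $G$ of the Cantor fan with endpoint action $g$, and a Lelek subfan $\Lambda=G(\Lambda)$, such that:

1. $G$ and $G|_\Lambda$ are transitive and have entropy $h(g)$;
2. each of the following properties holds for $G$, and for $G|_\Lambda$, if and only if it holds for $g$: total transitivity, weak mixing, mixing, density of periodic points.

Transitivity and the properties in (2) always pass to the endpoint action. Thus Theorem B characterizes the endpoint actions for each of these classes. It also removes the recurrence condition from the mixing theorem of [5].

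The analogous statement for specification is false.

**Theorem C.**

1. Let $g=\prod_{i=1}^\infty g_i$, where each $g_i$ is a homeomorphism with specification of a zero-dimensional compact metric space with at least two points. There are a homeomorphism $G$ of the Cantor fan with endpoint action $g$, and a Lelek subfan $\Lambda=G(\Lambda)$, such that $G$ and $G|_\Lambda$ have specification and entropy $h(g)$. Both have shadowing if every $g_i$ does. Both have periodic specification if every $g_i$ has periodic specification and a fixed point.
2. Let $G$ be any homeomorphism of the Cantor fan that has specification, or that is transitive and has shadowing. Then its endpoint action $g$ has specification, and every subshift factor of $g$ has entropy strictly less than $h(g)$. In particular, $g$ is not conjugate to a subshift.

Hence none of the four examples of [1] has specification or shadowing. Since a finite product of subshifts is a subshift, Theorem C gives a sharp dichotomy.

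**Corollary.** A finite or countable product of nontrivial subshifts with specification is the endpoint action of a homeomorphism with specification if and only if it has infinitely many factors. A finite or countable product of nontrivial mixing shifts of finite type is the endpoint action of a transitive homeomorphism with shadowing if and only if it has infinitely many factors.

Our maps are compactified cylinder transformations $(x,t)\mapsto(gx,t+\varphi(x))$, where $\varphi$ is a sum of coboundaries. This device is classical, and plain transitivity of $G$ in Theorem B can also be deduced from Sidorov's work [10]. Positivity of entropy under specification is classical too. Apart from these points and the Lelek fan results credited above, the theorems are, to my knowledge, new.

## 2. Preliminaries

A *system* is a homeomorphism $f$ of a compact metric space. Put
$$N_f(A,B)=\{n\ge1: f^n(A)\cap B\ne\emptyset\}.$$
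The system is *transitive* if $N_f(A,B)$ is nonempty for all nonempty open $A,B$, and *mixing* if these sets are all cofinite. It is *totally transitive* if all its positive powers are transitive, and *weakly mixing* if $f\times f$ is transitive.

A *$\delta$-pseudo-orbit* is a sequence $(y_n)_{n\in\mathbb Z}$ with $d(fy_n,y_{n+1})\le\delta$. The system has *shadowing* if for each $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit admits a point $y$ with $d(f^ny,y_n)\le\varepsilon$ for all $n$.

The system has *specification* if for each $\varepsilon>0$ there is a *gap* $N\geq1$ with the following property. Given integer intervals $[a_1,b_1],\dots,[a_m,b_m]$ with $a_{i+1}-b_i\ge N$, and points $y_1,\dots,y_m$, there is $y$ with
$$d(f^ny,f^ny_i)\le\varepsilon\qquad(n\in[a_i,b_i],\ 1\le i\le m).$$
By compactness, infinitely many intervals and unbounded intervals can then be traced as well. The system has *periodic specification* if, for finitely many bounded intervals and any given $p\ge b_m-a_1+N$, one can also require $f^py=y$.

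We use the following standard facts; see [6, 8] for background.

- Specification implies mixing.
- A system with shadowing has specification if it is mixing, or if it is transitive and has a fixed point. Indeed, in both cases, for each $\delta$ there is $N$ such that any two points are joined by $\delta$-chains of every length at least $N$.
- Mixing shifts of finite type have shadowing and periodic specification.
- Countable products preserve shadowing and specification. They preserve periodic specification if every factor has a fixed point. The entropy of a product is the sum of the entropies.

### Coordinates

Let $(X,d)$ be a Cantor set of diameter at most $1$. We represent the Cantor fan $F$ as $X\times[-\infty,\infty]$ with $X\times\{+\infty\}$ collapsed to the vertex $v$. The endpoints are the points $(x,-\infty)$. Let $\pi:F\setminus\{v\}\to X$ be the projection.

Put $\tau(t)=1/(1+e^t)$. This function is decreasing, and it is $1$-Lipschitz on $\mathbb R$. We use the cone metric
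$$D((x,s),(y,t))=|\tau(s)-\tau(t)|+\min\{\tau(s),\tau(t)\}\,d(x,y).$$
In particular, $D((x,t),v)=\tau(t)$.

**Lemma 1.** Let $G$ be a homeomorphism of $F$ with endpoint action $g$. Then $G(v)=v$, $\pi G=g\pi$ and $h(G)=h(g)$.

*Proof.* The vertex is the only point whose complement has more than two components. So $G$ fixes $v$ and permutes the components $\{x\}\times[-\infty,\infty)$ of $F\setminus\{v\}$. Hence $G(x,t)=(gx,f_x(t))$ with every $f_x$ increasing. The second coordinate is continuous on $F$, so the same formula defines a continuous map $\widetilde G$ of $X\times[-\infty,\infty]$. Clearly $h(g)\le h(G)\le h(\widetilde G)$.

Bowen's inequality [4, Theorem 17] gives
$$h(\widetilde G)\le h(g)+\sup_x h(\widetilde G,\{x\}\times[-\infty,\infty]).$$
List an $(n,\varepsilon)$-separated subset of one fibre in increasing order, measuring distances by $\tau$. At each time, at most $1/\varepsilon$ consecutive pairs are more than $\varepsilon$ apart. The set therefore has at most $1+n/\varepsilon$ points, and the supremum is $0$. ∎

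### The form of the constructions

Fix a homeomorphism $g$ of $X$. Write $\Delta\psi=\psi\circ g-\psi$, and let $\|\cdot\|$ be the supremum norm. Suppose that $\psi_k:X\to[0,\infty)$, $k\ge1$, are continuous and $\sum_k\|\Delta\psi_k\|<\infty$. Define
$$H_k=\sum_{j\le k}\psi_j,\qquad H=\sum_j\psi_j\in[0,\infty],\qquad \varphi=\sum_j\Delta\psi_j,$$
with $H_0=0$, and put
$$G(x,t)=(gx,t+\varphi(x)),\qquad \Lambda=\{(x,t)\in F:t\ge H(x)\}.\tag{1}$$

The function $\varphi$ is continuous, so $G$ is a homeomorphism of $F$ with endpoint action $g$. The function $H$ is lower semicontinuous, so $\Lambda$ is a subcontinuum containing $v$.

Passing to the limit in $H_k\circ g=H_k+\Delta H_k$ gives $H\circ g=H+\varphi$. Hence $G(\Lambda)=\Lambda$, the set $\{H<\infty\}$ is invariant, and
$$G^n(x,H(x)-c)=(g^nx,H(g^nx)-c)\qquad(n\in\mathbb Z,\ c\in\mathbb R).\tag{2}$$
The points of the graph
$$\Gamma=\{(x,H(x)):H(x)<\infty\}$$
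are endpoints of $\Lambda$. So $\Lambda$ is a Lelek fan whenever $\Gamma$ is dense in $\Lambda$.

## 3. Proof of Theorem B

Each $\psi_k$ will be a slowly varying bump supported near a finite orbit segment. We choose the supports so that later bumps destroy none of the hitting times already secured.

### Preparation

Fix a point $x_*$ with dense orbit. Its orbit is infinite, so nonperiodic points are dense.

Choose $S\subset\mathbb N$ such that
$$S\setminus N_g(A,B)\ \text{ is finite for all nonempty open }A,B,\tag{3}$$
as follows. If $g$ is mixing, take $S=\mathbb N$. If $g$ is not weakly mixing, take $S=\emptyset$. In the remaining case, all finite Cartesian powers of $g$ are transitive by Furstenberg's theorem [7]. Thus all finite intersections of the sets $N_g(A,B)$ are infinite, and diagonalizing over a countable base gives an infinite $S$ satisfying (3).

By the variational principle, choose invariant probability measures $\mu_m$ whose entropies tend to $h(g)$. Put $\mu=\sum_{m\ge1}2^{-m}\mu_m$. Each nonperiodic point has $\mu$-measure zero.

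Enumerate as $(W_k,r_k)$, $k\ge1$, all pairs consisting of a nonempty clopen subset of $X$ and a positive rational number.

### The induction

At stage $k$ we choose $\psi_k$, a clopen set $T_k$ outside which $\psi_k$ vanishes, and a finite set $Q_k\supset Q_{k-1}$. We start with $Q_0=\{x_*\}$.

Call $k$ *active* if $H_{k-1}<r_k$ somewhere on $W_k$. At an active stage we also choose a nonempty clopen set $B_k\subset W_k$ on which $H_k=r_k$. For active $i\le k$, put
$$O_i^k=B_i\setminus(T_{i+1}\cup\dots\cup T_k).$$
We require the following.

- **(a)** $\|\Delta\psi_k\|\le2^{-k}$, $\mu(T_k)\le2^{-k}$ and $T_k\cap Q_{k-1}=\emptyset$.
- **(b)** If $k$ is active, then $Q_k$ contains a point of $B_k$. This point is periodic if $B_k$ contains a periodic point.
- **(c)** For all active $i,j\le k$, and each $m\le k$ such that $g^m$ is transitive, $Q_k$ contains points $x\in O_i^k$ and $g^nx\in O_j^k$ with $n$ a positive multiple of $m$.
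- **(d)** For all active $i,j\le k$ we have $S_{ij}\subset N_g(O_i^k,O_j^k)$. Here $S_{ij}=S\cap N_g(O_i^l,O_j^l)$ with $l=\max\{i,j\}$.

By (a) and (b), every $O_i^k$ is a nonempty clopen set. By (3), every $S\setminus S_{ij}$ is finite.

If $k$ is not active, take $\psi_k=0$ and $T_k=\emptyset$.

Suppose $k$ is active, and fix an integer $L\ge2^kr_k$. Choose a nonperiodic point $p\in W_k\cap\{H_{k-1}<r_k\}$ such that
$$P=\{g^ap:|a|\le L\}$$
misses $Q_{k-1}$. This last condition excludes only finitely many $p$.

We claim that every sufficiently small clopen neighbourhood $T_k$ of $P$ satisfies the conditions on $T_k$ in (a), and satisfies (d) for $i,j<k$. For (a) this follows from $\mu(P)=0$ and the choice of $p$.

For (d), choose for each active $i<k$ a nonempty clopen set $V_i\subset O_i^{k-1}\setminus P$. By (3), each set $S_{ij}\setminus N_g(V_i,V_j)$ is finite. For each $n$ in this set, the open set $O_i^{k-1}\cap g^{-n}O_j^{k-1}$ is nonempty by induction, and hence infinite. Choose $x$ in it with $x,g^nx\notin P$. If $T_k$ misses all the $V_i$ and all these finitely many points $x$ and $g^nx$, then (d) holds for $i,j<k$. This proves the claim.

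Now choose a clopen neighbourhood $B_k\subset W_k\cap\{H_{k-1}<r_k\}$ of $p$. Take it so small that the sets $g^aB_k$, $|a|\le L$, are disjoint and their union $T_k$ is as in the claim. Define
$$\psi_k(g^ay)=\Big(1-\frac{|a|}{L}\Big)\big(r_k-H_{k-1}(y)\big)\qquad(y\in B_k,\ |a|\le L),$$
and $\psi_k=0$ elsewhere. Then $\psi_k$ is continuous and nonnegative, $H_k=r_k$ on $B_k$, and $\|\Delta\psi_k\|\le r_k/L\le2^{-k}$. Condition (d) for $\max\{i,j\}=k$ holds by definition.

Finally, whether or not $k$ is active, add finitely many points to $Q_{k-1}$ to satisfy (b) and (c). This completes the induction. Define $G$ and $\Lambda$ by (1).

### Dynamics on $\Lambda$

For active $i$, put $K_i=\bigcap_{k\ge i}O_i^k$. This is a nonempty compact subset of $W_i$, and $H=r_i$ on it. By (a), it contains $Q_k\cap O_i^k$ for every $k\geq i$.

Put $E_i=K_i\times\{r_i\}\subset\Gamma$. By (2),
$$N_G(E_i,E_j)=N_g(K_i,K_j).$$
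By (d) and compactness, this set contains $S_{ij}$. By (c), it contains a positive multiple of $m$ whenever $g^m$ is transitive. If $g$ has dense periodic points, then (b) and (2) show that each $E_i$ contains a periodic point of $G$.

Every nonempty relatively open set $V\subset\Lambda$ contains some $E_i$. To see this, note that $H(x_*)=0$, so $\Lambda$ is nondegenerate and $V$ contains a point $(x,t)$ with $t$ finite. Choose a clopen set $W\ni x$ and a rational $r>t$ such that $(W\times\{r\})\cap\Lambda\subset V$. Write $(W,r)=(W_i,r_i)$. Since $H_{i-1}(x)\le H(x)\le t<r$, the index $i$ is active, and $E_i\subset V$.

It follows that $\Gamma$ is dense in $\Lambda$, so $\Lambda$ is a Lelek fan. It also follows that $G|_\Lambda$ is transitive and inherits total transitivity and density of periodic points from $g$. Moreover, every hitting-time set between nonempty open subsets of $\Lambda$ contains all but finitely many elements of $S$. This gives weak mixing when $S$ is infinite, and mixing when $S=\mathbb N$.

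### Dynamics on $F$

The translations $R_c(x,t)=(x,t+c)$ are homeomorphisms of $F$ commuting with $G$. The function $H$ is finite on the dense orbit of $x_*$. Hence, given nonempty open sets $V,V'\subset F$, both $R_cV$ and $R_cV'$ meet $\Lambda$ for large $c$. They then contain sets $E_i$ and $E_j$ respectively, so
$$N_G(V,V')=N_G(R_cV,R_cV')\supset N_G(E_i,E_j).$$
Also $R_{-c}$ maps periodic points of $E_i$ to periodic points in $V$. Thus $G$ inherits the same properties from $g$.

Conversely, the preimage under $\pi$ of a nonempty open subset of $X$ is open and meets $\Lambda$. Since $\pi G=g\pi$, each listed property passes from $G$, or from $G|_\Lambda$, to $g$.

### Entropy

By (a) and the Borel–Cantelli lemma, $H$ is finite $\mu$-almost everywhere. So $x\mapsto(x,H(x))$ carries each $\mu_m$ to an isomorphic invariant measure on $\Lambda$. The variational principle and Lemma 1 give
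$$h(g)\le h(G|_\Lambda)\le h(G)=h(g).$$
This proves Theorem B. ∎

## 4. Steering

The idea behind Theorem C(1) is that arbitrarily small changes of a base orbit can encode any sufficiently slow motion along the legs of the fan.

Write $d_\infty(x,z)=\sup_{n\in\mathbb Z}d(g^nx,g^nz)$. A real sequence $(u_n)_{n\in\mathbb Z}$ is *$\beta$-slow* if $|u_{n+1}-u_n|\le\beta$ for all $n$.

**Definition.** The system $g$ is *steerable* if for each $\varepsilon>0$ there are a continuous $\theta:X\to[0,1]$ and $\beta>0$ with the following property. For every $x\in X$ and every $\beta$-slow sequence $u$ in $[0,1]$, there is $z\in X$ with
$$d_\infty(x,z)\le\varepsilon,\qquad|\theta(g^nz)-u_n|\le\varepsilon\quad(n\in\mathbb Z).$$
It is *periodically steerable* if $\theta$ and $\beta$ can be chosen so that, for some $p_0$, the following also holds.

> **(P)** If $g^px=x$, the sequence $u$ is $p$-periodic, and either $p\ge p_0$ or $u\equiv0$, then $z$ can be chosen with $g^pz=z$.

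**Lemma 2.** A product $g$ as in Theorem C(1) is steerable. If every factor has periodic specification and a fixed point, then $g$ is periodically steerable.

*Proof.* Fix $\varepsilon\in(0,1)$. Choose a factor $(Z,\sigma)$ of such large index that points differing only in this coordinate are $\varepsilon$-close. We will define $\theta$ as a function of this coordinate, and obtain $z$ from $x$ by replacing this coordinate with a suitable $y\in Z$. Then $d_\infty(x,z)\le\varepsilon$ holds automatically.

First, $Z$ contains two disjoint nonempty closed invariant sets. Take disjoint closed balls $A_0,A_1$ of the same positive radius, and let $q$ be a gap for this radius. For $i=0,1$, let $Z_i$ be the set of $y$ such that $\sigma^ny\in A_i$ for all $n$ in some residue class modulo $q+i$. These sets are closed and invariant. They are nonempty by specification, and disjoint by the Chinese remainder theorem. In the periodic case, one of them misses a given fixed point. We then call that set $Z_1$, and redefine $Z_0$ to consist of the fixed point alone.

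Choose $\gamma>0$ and a continuous $b:Z\to[0,1]$ that equals $i$ on the closed $\gamma$-neighbourhood of $Z_i$. Let $N$ be a gap for $\gamma$. Choose integers $\ell\ge3(2N+1)/\varepsilon$ and $L\ge12\ell/\varepsilon$, and put
$$\beta=\frac{\varepsilon}{3L},\qquad\theta=\frac1L\sum_{j=0}^{L-1}b\circ\sigma^j.$$

Let $u$ be a $\beta$-slow sequence in $[0,1]$. Partition $\mathbb Z$ into intervals, called blocks, each with between $\ell$ and $2\ell$ elements. Split a block $J$ with first element $a$ into its first $\lfloor u_a|J|\rfloor$ elements and the rest. Delete the last $N$ elements of each part, or the whole part if it is shorter. Prescribe an orbit in $Z_1$ on what remains of the first part, and an orbit in $Z_0$ on what remains of the second.

Specification gives a point $y$ that $\gamma$-traces all these prescriptions. For each block $J$ with first element $a$,
$$\Big|\sum_{j\in J}b(\sigma^jy)-u_a|J|\Big|\le2N+1.$$
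A window $[n,n+L-1]$ consists of at most $L/\ell$ whole blocks and at most $4\ell$ further integers. For each of these whole blocks, $|u_a-u_n|\le\beta L$. Therefore
$$|\theta(\sigma^ny)-u_n|\le\frac{2N+1}{\ell}+\beta L+\frac{4\ell}{L}\le\varepsilon.$$

For (P), take $p_0=\ell$. If $p\ge\ell$, partition $[0,p-1]$ into blocks and extend the partition periodically. Periodic specification, applied to the prescriptions in $[0,p-1]$, gives $y$ with $\sigma^py=y$. The block estimate then holds on all blocks by periodicity. If $u\equiv0$, let $y$ be the fixed point, where $\theta=0$. ∎

The next lemma produces a function that can imitate sequences moving *strictly faster than the function itself moves along orbits*. This margin will absorb both the later terms of the cocycle and the errors of a pseudo-orbit. The proof uses the standard Lipschitz regularization by infimal convolution.

**Lemma 3.** Let $g$ be steerable, $M\ge1$ and $0<\varepsilon<1$. There are a continuous $\psi:X\to[0,M]$ and numbers $0<\eta<\beta\le\varepsilon$ such that $\|\Delta\psi\|\le\eta$ and the following holds. For every $x\in X$ and every $\beta$-slow sequence $u$ in $[0,M]$, there is $z$ with
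$$d_\infty(x,z)\le\varepsilon,\qquad|\psi(g^nz)-u_n|\le\varepsilon\quad(n\in\mathbb Z).$$
If $g$ is periodically steerable, then (P) holds as well, for some $p_0$.

*Proof.* Apply the definition with $\varepsilon/(2M)$ to obtain $\theta$ and $\beta$. Decrease $\beta$ so that $\beta\le\varepsilon$. Put $a=1-\varepsilon/(2M)$ and $\eta=a\beta$, and define
$$\psi(x)=\inf_{j\in\mathbb Z}\big(M\theta(g^jx)+\eta|j|\big).$$
Then $0\le\psi\le M$ and $\|\Delta\psi\|\le\eta$. Only indices with $|j|\le M/\eta$ matter, so $\psi$ is continuous.

Given $x$ and $u$, apply steerability to the $\beta$-slow sequence $au/M$. We obtain $z$ with $d_\infty(x,z)\le\varepsilon$ and $|M\theta(g^nz)-au_n|\le\varepsilon/2$ for all $n$. Since $au$ is $\eta$-slow,
$$\inf_j\big(au_{n+j}+\eta|j|\big)=au_n.$$
Hence $|\psi(g^nz)-au_n|\le\varepsilon/2$. Also $|au_n-u_n|\le\varepsilon/2$, which proves the estimate. Scaling preserves periodic sequences and the zero sequence, so (P) is inherited. ∎

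## 5. Proof of Theorem C(1)

Throughout this section $g$ is any steerable homeomorphism of $X$. The *periodic case* is the case in which $g$ is periodically steerable.

### The cocycle

We choose $\psi_k,\eta_k,\beta_k$ inductively by Lemma 3, with $M=M_k$ and $\varepsilon=\varepsilon_k$. Here
$$M_k=2k+\|H_{k-1}\|,$$
and $\varepsilon_k\in(0,2^{-k}]$ is so small that, for $k\ge2$,
$$\varepsilon_k\le\tfrac14(\beta_{k-1}-\eta_{k-1})$$
and
$$d(x,y)\le2\varepsilon_k\ \Longrightarrow\ \sum_{j<k}|\psi_j(x)-\psi_j(y)|\le2^{-k}.\tag{4}$$
Then $\varepsilon_{k+1}\le\varepsilon_k/4$, so $\sum_{j\ge k}\varepsilon_j\le2\varepsilon_k$. In particular $\sum_k\|\Delta\psi_k\|<\infty$. Define $G$ and $\Lambda$ by (1). We have
$$\|\varphi-\Delta H_{k-1}\|\le\eta_k+2\varepsilon_{k+1}<\beta_k.\tag{5}$$

**Lemma 4.** For every $k\ge1$, every $x\in X$ and every $\beta_k$-slow sequence $u$ in $[0,M_k]$, there is $z\in X$ with $d_\infty(x,z)\le2\varepsilon_k$ and
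$$|H(g^nz)-H_{k-1}(g^nx)-u_n|\le5\cdot2^{-k}\qquad(n\in\mathbb Z).\tag{6}$$
In the periodic case there is $p_k$ such that one can take $g^pz=z$ whenever $p\ge p_k$, $g^px=x$ and $u$ is $p$-periodic.

*Proof.* Apply the property of $\psi_k$ to $x$ and $u$, obtaining $z_k$. For $j>k$, apply the property of $\psi_j$ to $z_{j-1}$ and the zero sequence, obtaining $z_j$. The points $z_j$ converge to a point $z$ with
$$d_\infty(x,z)\le2\varepsilon_k,\qquad d_\infty(z_j,z)\le2\varepsilon_{j+1}\quad(j\ge k).$$
By (4), for every $n$,
$$|H_{k-1}(g^nz)-H_{k-1}(g^nx)|\le2^{-k},$$
$$|\psi_k(g^nz)-u_n|\le\varepsilon_k+2^{-k-1}\le2^{1-k},$$
$$0\le\psi_j(g^nz)\le\varepsilon_j+2^{-j-1}\le2^{1-j}\qquad(j>k).$$
Summing gives (6).

In the periodic case, let $p_k$ be the threshold in (P) for $\psi_k$. Then $z_k$ can be chosen fixed by $g^p$. The later steps use the zero sequence, for which (P) has no threshold. So all the $z_j$, and hence $z$, can be chosen fixed by $g^p$. ∎

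### Reduction to the base and one slow coordinate

**Proposition 5.** Let $Y=F$ or $Y=\Lambda$, and let $\varepsilon>0$. There are $M,\beta,\gamma>0$ and a continuous $U:Y\to[0,M]$ with the following properties.

1. $U=M$ near $v$, and $\|U\circ G-U\|<\beta$.
2. For every $x\in X$ and every $\beta$-slow sequence $u$ in $[0,M]$, there is $w\in Y$ such that $D(G^nw,w')\le\varepsilon$ whenever $n\in\mathbb Z$ and $w'\in Y$ satisfy
$$U(w')=u_n,\quad\text{and either }u_n=M\text{ or }d(\pi w',g^nx)\le\gamma.\tag{7}$$

If $Y=\Lambda$, then $w$ can be taken in $\Gamma$. In the periodic case there is $p_0$ such that one can take $G^pw=w$ whenever $p\ge p_0$, $g^px=x$ and $u$ is $p$-periodic.

*Proof.* Choose $k$ with $10\cdot2^{-k}\le\varepsilon$. Put $M=M_k$, $\beta=\beta_k$, $\gamma=\varepsilon_k$ and, in the periodic case, $p_0=p_k$. Put
$$c=\begin{cases}k+\|H_{k-1}\|,&Y=F,\\0,&Y=\Lambda.\end{cases}$$
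In both cases $M-c\ge k$. Define
$$U(y,t)=\min\big\{M,\ \max\{0,\ t+c-H_{k-1}(y)\}\big\}.$$
This function equals $M$ for $t\ge M+\|H_{k-1}\|$, so it is well defined and continuous on $Y$. Applying $G$ changes $t+c-H_{k-1}(y)$ by $(\varphi-\Delta H_{k-1})(y)$. Thus (5) gives property 1.

Given $x$ and $u$, take $z$ from Lemma 4 and put $w=(z,H(z)-c)\in Y$. By (2),
$$G^nw=(g^nz,s_n),\qquad s_n=H(g^nz)-c.$$
The two final assertions of the proposition follow. Now let $w'=(y,t)$ satisfy (7).

If $u_n=M$, then $t\ge M-c\ge k$, and (6) gives $s_n\ge k-5\cdot2^{-k}$. Since $\tau(k)\le2^{-k}$,
$$D(G^nw,w')\le\tau(s_n)+\tau(t)\le7\cdot2^{-k}.$$

If $u_n<M$, put $t^*=H_{k-1}(y)+u_n-c$. Then $t^*=t$ unless $t+c-H_{k-1}(y)<0$. This exception cannot occur when $Y=\Lambda$. When $Y=F$, it implies $t<t^*\le-k$. In all cases,
$$|\tau(t)-\tau(t^*)|\le2^{-k}.$$
By (4), (6) and $d(y,g^nx)\le\varepsilon_k$, we have $|s_n-t^*|\le6\cdot2^{-k}$. Also $d(y,g^nz)\le3\cdot2^{-k}$. Therefore
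$$D(G^nw,w')\le|\tau(s_n)-\tau(t)|+d(g^nz,y)\le10\cdot2^{-k}.\qquad∎$$

### The subfan and its entropy

Let $w'\in\Lambda$. Apply Proposition 5 to the constant sequence $u\equiv U(w')$ and to $x=\pi w'$, or to any $x$ if $w'=v$. With $n=0$ we obtain a point of $\Gamma$ within $\varepsilon$ of $w'$. Hence $\Lambda$ is a Lelek fan.

Given $\varepsilon>0$, choose $k$ with $2\varepsilon_k\le\varepsilon$. Lemma 4 with $u\equiv0$ assigns to each $x$ a point $z$ with $d_\infty(x,z)\le\varepsilon$ and
$$H(g^nz)\le A:=\|H_{k-1}\|+3\qquad(n\in\mathbb Z).$$
The assignment $x\mapsto(z,H(z))$ turns an $(n,3\varepsilon)$-separated subset of $X$ into an $(n,\tau(A)\varepsilon)$-separated subset of $\Lambda$ of the same size. So $h(G|_\Lambda)\ge h(g)$. By Lemma 1, $h(G|_\Lambda)=h(G)=h(g)$.

### Specification

Suppose $g$ has specification. Fix $Y\in\{F,\Lambda\}$ and $\varepsilon>0$, and take the data of Proposition 5. Let $N\ge M/\beta$ be a gap of $g$ for $\gamma$.

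Let intervals $[a_i,b_i]$ with $a_{i+1}-b_i\ge N$ and points $w_i\in Y$ be given, for $1\le i\le m$. Choose $x$ whose orbit $\gamma$-traces that of $\pi w_i$ on $[a_i,b_i]$ whenever $w_i\ne v$. Put
$$u_n=U(G^nw_i)\qquad(n\in[a_i,b_i]).$$
Extend $u$ linearly across the gaps, and constantly before $a_1$ and after $b_m$. By property 1 and $N\ge M/\beta$, the sequence $u$ is $\beta$-slow. Condition (7) holds for $w'=G^nw_i$ whenever $n\in[a_i,b_i]$. So the point $w$ of Proposition 5 $\varepsilon$-traces all the given segments.

Suppose in addition that $g$ is periodically steerable and has periodic specification. Take $N\ge\max\{M/\beta,p_0\}$ to be a gap for periodic specification, and let $p\ge b_m-a_1+N$. Choose $x$ with $g^px=x$. Interpolate $u$ linearly on $[b_m,a_1+p]$ from $u_{b_m}$ to $u_{a_1}$, and extend it $p$-periodically. Then $w$ can be chosen with $G^pw=w$. So $G|_Y$ has periodic specification.

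### Shadowing

Suppose $g$ has specification and shadowing. A pseudo-orbit in the fan can change legs arbitrarily near the vertex, and we use specification of $g$ to absorb these changes.

Fix $Y$ and $\varepsilon$, and take the data of Proposition 5. Let $N$ be a gap of $g$ for $\gamma/2$. Choose $\delta_1>0$ such that $\delta_1$-pseudo-orbits of $g$ are $\gamma/2$-traced.

There are an open neighbourhood $V$ of $v$ in $Y$ and $\delta>0$ such that every $\delta$-pseudo-orbit $(w_n)$ in $Y$ has the following properties.

- **(i)** If $w_n\in V$, then $U(w_m)=M$ for $|m-n|\le N$.
- **(ii)** The sequence $u_n=U(w_n)$ is $\beta$-slow.
- **(iii)** If $w_n,w_{n+1}\notin V$, then $d(g\pi w_n,\pi w_{n+1})\le\delta_1$.

Indeed, (i) holds for small $V$ and $\delta$, because $G$ and $G^{-1}$ are continuous and fix $v$, and $U=M$ near $v$. Now fix $V$ and decrease $\delta$. Property (ii) follows from the strict inequality $\|U\circ G-U\|<\beta$ and uniform continuity of $U$. Property (iii) follows from uniform continuity of $\pi$ on the compact set $(Y\setminus V)\cup G(Y\setminus V)$, which misses $v$.

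Let $(w_n)$ be a $\delta$-pseudo-orbit in $Y$. For each maximal interval $J$ of $\{n:w_n\notin V\}$, property (iii) gives a point $x_J$ with
$$d(g^nx_J,\pi w_n)\le\gamma/2\qquad(n\in J).$$
Let $J'\subset J$ be the smallest interval containing $\{n\in J:u_n<M\}$. By (i), every $n$ with $u_n<M$ lies in some $J'$, and distinct nonempty intervals $J'$ are more than $N$ apart.

Specification gives a point $x$ that $\gamma/2$-traces the orbit of $x_J$ on $J'$, for every $J$. Thus $d(\pi w_n,g^nx)\le\gamma$ whenever $u_n<M$. By (ii), Proposition 5 applies to $x$ and $u$. Condition (7) holds with $w'=w_n$ for every $n$. The resulting point $w$ therefore satisfies $D(G^nw,w_n)\le\varepsilon$ for all $n$, so $G|_Y$ has shadowing.

### Conclusion

A product $g$ as in Theorem C(1) acts on a Cantor set and has specification. By Lemma 2 it is steerable. It has shadowing if every factor does. If every factor has periodic specification and a fixed point, then $g$ has periodic specification and is periodically steerable. The results of this section now give Theorem C(1). ∎

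## 6. Proof of Theorem C(2)

Since $G$ fixes $v$, transitivity and shadowing together imply specification. So we may assume that $G$ has specification.

For an endpoint $(x,-\infty)$ and a point $(y,t)\ne v$,
$$D((x,-\infty),(y,t))=1-\tau(t)+\tau(t)d(x,y)\ge d(x,y).$$
If $w$ traces endpoint orbit segments with accuracy $\varepsilon<1$, then $w\ne v$, and $\pi w$ traces the corresponding segments of $g$ with the same accuracy. Hence $g$ has specification.

For the entropy inequality we use a counting argument in the style of Bowen. A subshift factor of $g$ is given by the itineraries with respect to a finite clopen partition $\mathcal P$ of $X$. Let $a<\infty$ be its entropy. By submultiplicativity, it has at least $e^{al}$ words of each length $l$.

Choose $\varepsilon\in(0,1/3)$ such that distinct members of $\mathcal P$ are more than $3\varepsilon$ apart. Let $N$ be a gap of $G$ for $\varepsilon$. Fix an integer $m>e^{3Na}$, and put $n=2N(m+1)$.

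A *pattern* consists of an index $j\in\{1,\dots,m\}$ and a word of the subshift on each of the two intervals
$$[0,\,2Nj-N],\qquad[2Nj+N,\,n-N].$$
We realize a pattern by prescribing endpoint orbit segments with these itineraries on the two intervals, and the vertex $v$ at time $2Nj$. The two intervals together contain at least $n-3N$ integers. So there are at least $m\,e^{a(n-3N)}$ patterns.

Any two different patterns prescribe points more than $3\varepsilon$ apart at some common time. If their indices agree, this follows from the choice of $\varepsilon$. If their indices are $j\ne j'$, then at time $2Nj$ one prescribes $v$ and the other an endpoint, and these are at distance $1$.

Now place any $q$ patterns one after another, starting at times $0,n,\dots,(q-1)n$. All gaps are at least $N$, so the whole prescription is $\varepsilon$-traced by some point. Different sequences of patterns give $(qn,\varepsilon)$-separated points. Letting $q\to\infty$ and using Lemma 1, we obtain
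$$h(g)=h(G)\ge\frac{\log m+a(n-3N)}{n}>a.\qquad∎$$

## 7. Proof of Theorem A

For $q\ge1$, let $\Sigma_q\subset\{0,1\}^{\mathbb Z}$ consist of the sequences in which distinct $1$'s are at distance at least $q$. This is a nontrivial mixing shift of finite type with a fixed point. Its entropy is $h_q=\log\lambda_q$, where $\lambda_q>1$ solves $\lambda^q=\lambda^{q-1}+1$. Thus $h_q>0$ and $h_q\to0$.

If $\alpha=\infty$, put $q_i=1$ for all $i$. If $0<\alpha<\infty$, let $q_i$ be the least $q$ such that
$$h_{q_1}+\dots+h_{q_{i-1}}+h_q<\alpha.$$
Then $\sum_ih_{q_i}\le\alpha$. If this inequality were strict, one fixed $q$ would be admissible at every step. The $q_i$ would then be bounded and the series would diverge, a contradiction. So in both cases $\sum_ih_{q_i}=\alpha$.

Apply Theorem C(1) to the product of the shifts $\Sigma_{q_i}$. The resulting homeomorphism has entropy $\alpha$, shadowing and periodic specification.

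Theorem C(2), applied to the one-point factor, shows that specification forces positive entropy.

Finally, consider the binary subshift in which every block of length $n$ contains at most $\sqrt n$ ones. It has at most $(n+1)^{\sqrt n}$ words of length $n$, so its entropy is $0$. If $A$ and $B$ are admissible words, then $0^\infty A\,0^mB\,0^\infty$ is admissible whenever $\sqrt m\ge|A|+|B|$. So the subshift is mixing. It has more than one point, and is therefore a Cantor set. Theorem B extends it to a mixing homeomorphism of the Cantor fan with entropy $0$. ∎

**A remaining question.** Let $g$ be a Cantor homeomorphism with specification. Section 5 shows that steerability is sufficient for $g$ to be the endpoint action of a homeomorphism with specification. Section 6 shows that a strict entropy drop on every subshift factor is necessary. I do not know an exact characterization for general $g$.
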